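\documentclass{article}

\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\pf}{\noindent\textit{Proof}: }
\newcommand{\epf}{\hfill\rule{.7em}{.7em}\medskip}
\newcommand{\lt}{{\L}o\'s-Tarski}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Std}{\mathfrak{A}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Odd}{\mathsf{Odd}}

\begin{document}

\title{Preservation under Substructures in the Finite:\\
A Complete Classification of Quantifier Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine exactly the quantifier prefixes for which the {\lt} theorem holds over finite relational structures. With equality, these are $\forall^*\exists^*$, $\exists^*\forall\exists^*$ and $\exists^*\forall\forall$. Without equality, they are $\forall^*\exists^*$ and the G\"odel class $\exists^*\forall\forall\exists^*$. This solves a problem of Sankaran, Adsul, Madan, Kamath and Chakraborty. For first order logic with equality and every $B$, we also classify the prefixes for which their theorem on cores of size $B$ holds in the finite. The positive results extend to $B=1$ and fail from $B=2$ on. In every positive case of the {\lt} theorem the universal sentence has elementary size, whereas no recursive bound exists in general.
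\end{abstract}

\section{Introduction}

By the {\lt} theorem, the first order (FO) sentences preserved under substructures are, up to equivalence, the universal ones~\cite{ck}. Tait~\cite{tait}, and later Gurevich and Shelah (see~\cite{ag,gurevich}), showed that this is false over finite structures. The failure persists over finite graphs~\cite{cf}. It cannot be repaired by allowing a fixed number of leading existential quantifiers~\cite{revisit} or of quantifier alternations~\cite{ds}. The theorem can be recovered over some classes of sparse structures~\cite{adg}, but positive results over \emph{all} finite structures, like Rossman's homomorphism preservation theorem~\cite{rossman}, are rare.

Sankaran, Adsul, Madan, Kamath and Chakraborty~\cite{source} generalized the {\lt} theorem. Over arbitrary structures, a sentence is preserved under substructures modulo cores of size $B$ iff it is equivalent to an $\exists^B\forall^*$ sentence. They showed that this too fails in the finite, for each $B$, and they asked exactly which prefix fragments of FO satisfy the {\lt} theorem in the finite. Compton had proved it for $\forall^*\exists^*$ (see~\cite{gurevich}). In~\cite{source} this case is extended to all $B$, and the {\lt} theorem is proved for $\exists\forall$ and for $\exists^*\forall$ with restricted equality. The counterexample given there has prefix $\exists\forall^4$, or $\exists\forall^3$ if constants are allowed. The fragments $\exists^*\forall$, $\exists^*\forall^2$, $\exists^*\forall^3$ and equality-free $\exists\forall^4$ are listed as open. Rosen and Weinstein~\cite{rw} had studied prefix classes with respect to a weaker conclusion, definability in existential fixed point and infinitary logics.

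We settle the question for every prefix and, in the presence of equality, for every $B$. The answer is stated in Section~\ref{sec:statement} and its proof is assembled in Section~\ref{sec:proof}. It resembles the solution of the classical decision problem~\cite{bgg}: the Ackermann class $\exists^*\forall\exists^*$ is on the positive side, $\forall\exists\forall$ is on the negative side, and the G\"odel class changes sides when equality is admitted. Section~\ref{sec:random} recalls the random models of Gurevich and Shelah~\cite{gs}. Section~\ref{sec:positive} proves the positive cases by one argument, which builds a model out of copies of a structure that only locally resembles a model. In Section~\ref{sec:order} we adapt an idea of Goldfarb~\cite{goldfarb} to force a finite linear order with the prefix $\forall\forall\exists$. Section~\ref{sec:negative} gives the counterexamples, and Section~\ref{sec:conclusion} lists what remains open.

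Vocabularies are finite and relational: they consist of predicates of positive arity and possibly constants. Our counterexamples use no constants. \emph{Structures are finite and non-empty, and equivalence is over finite structures, unless stated otherwise.} Substructures are induced, and $M(X)$ is the substructure of $M$ on $X$ and the constants. The \emph{type} of a tuple over a set $Z$ is its quantifier-free type, with equality, and with parameters from $Z$. An embedding \emph{over} $Z$ fixes $Z$ pointwise. An \emph{atom} is a statement $R(\bar a)$ about elements, and it is \emph{inside} $X$ if all entries of $\bar a$ lie in $X$. We write $\phi|_{\bar y}$ for a quantifier-free formula saying that the substructure induced by $\bar y$ satisfies $\phi$. A $\Sigma^0_2$ sentence is an $\exists^*\forall^*$ sentence.

\section{The dividing line among prefixes}\label{sec:statement}

\begin{defn}(\textbf{Cores}~\cite{source})
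A \emph{core} of a model $M$ of $\phi$ is a possibly empty set $C\subseteq M$ such that every substructure of $M$ containing $C$ satisfies $\phi$. We write $\phi\in PSC(B)$ if every finite model of $\phi$ has a core of size at most $B$. The sentences in $PSC(0)$ are called \emph{hereditary}.
\end{defn}

\textbf{Example 1:} The sentence $\exists x\forall y\forall z\,\big(E(y,z)\leftrightarrow\neg(E(x,y)\leftrightarrow E(x,z))\big)$ defines the complete bipartite graphs, with one side possibly empty. It is hereditary, although a substructure may omit the witness.

\smallskip

\textbf{Example 2:} The statement ``if $<$ is a strict partial order, then it has a maximal element'' has prefix $\exists^3\forall$. It is hereditary, being true in all finite structures. It is not preserved under substructures of infinite structures. So even for $\exists^*\forall$, the classical theorem does not apply directly.

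\begin{defn}(\textbf{Good prefixes})
A prefix $\rho\in\{\exists,\forall\}^*$ is \emph{$B$-good} if every sentence in $PSC(B)$ with prefix $\rho$ is equivalent to an $\exists^B\forall^*$ sentence. It is \emph{$B$-good without equality} if this holds for all such sentences that do not use equality.
\end{defn}

Thus $\rho$ is $0$-good iff the {\lt} theorem holds in the finite for $\rho$. We say that $\rho$ \emph{fits} a pattern, such as $\exists^*\forall\forall$, if it is a subsequence of a word matching the pattern.

\begin{theorem}\label{thm:main}
Let $B\ge 0$. A prefix is $B$-good iff
\begin{enumerate}
\item it fits $\forall^*\exists^*$ or $\exists^B\forall^*$, or
\item $B\le 1$ and it fits $\exists^*\forall\exists^*$ or $\exists^*\forall\forall$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:noeq}
Let $B\le 1$. A prefix is $B$-good without equality iff it fits $\forall^*\exists^*$, $\exists^B\forall^*$ or $\exists^*\forall\forall\exists^*$.
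\end{theorem}

Of the four cases left open in~\cite{source}, the first two are therefore positive and the last two negative. The proof also settles the coarser theorem of~\cite{source}, in which existential quantifiers are not counted.

\begin{corollary}\label{cor:sigma2}
Every sentence with prefix $\rho$ in $\bigcup_B PSC(B)$ is equivalent to a $\Sigma^0_2$ sentence iff $\rho$ fits $\exists^*\forall^*$ or $\forall^*\exists^*$.
\end{corollary}

The size of the universal sentence in the {\lt} theorem has no recursive bound~\cite{gurevich}, even for $\Sigma^0_2$ sentences (Rossman, as reported in~\cite{source}). The positive cases behave differently.

\begin{corollary}\label{cor:bound}
There is an elementary function $f$ with the following property. Let $\phi$ be a hereditary sentence that has a $0$-good prefix, or is an equality-free $\exists^*\forall\forall\exists^*$ sentence. Then $\phi$ is equivalent to $\forall^n\bar y\,\phi|_{\bar y}$ for $n=f(|\phi|)$. If $\phi$ is preserved under substructures over arbitrary structures, the equivalence holds over arbitrary structures.
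\end{corollary}

The one non-trivial part of case (1) of Theorem~\ref{thm:main} is known.

\begin{lemma}[\cite{source}]\label{lem:pi2}
A $\forall^n\exists^*$ sentence $\phi\in PSC(B)$ is equivalent to $\exists^B\bar x\,\forall^n\bar y\,\phi|_{\bar x\bar y}$, where we take $n\ge1$.
\end{lemma}
\pf In a model of $\phi$, let $\bar x$ include a core. Conversely, if the second sentence holds, every $n$-tuple lies in a substructure satisfying $\phi$ and finds its witnesses there. \epf

\section{Revisiting random models}\label{sec:random}

In this section and the next we fix a sentence
\[
\phi=\exists x_1\ldots\exists x_p\,\forall y\,\forall z\,\exists w_1\ldots\exists w_q\ \psi ,
\]
where $p\ge1$, $q\geq 0$, and $\psi$ is quantifier-free and may use equality. A \emph{witness} in a model of $\phi$ is a suitable value of $\bar x$.

Let $Z\subseteq M$ be non-empty and contain the constants. An element of $M\setminus Z$ is a \emph{king over $Z$} if no other element has the same type over $Z$.

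\begin{defn}(\textbf{Templates})
Suppose that $M$ has no kings over $Z$. The \emph{template} $\T=\T(M,Z)$ consists of
\begin{itemize}
\item the \emph{kernel} $M(Z)$,
\item the \emph{colours}, which are the types over $Z$ of the elements of $M\setminus Z$,
\item the \emph{pair types}, which are the types over $Z$ of the pairs of distinct elements of $M\setminus Z$.
\end{itemize}
A \emph{$\T$-structure} is an extension of the kernel in which each element outside $Z$ has one of the colours, and each pair of distinct elements outside $Z$ has one of the pair types.
\end{defn}

As there are no kings, any two colours, equal or not, are joined by some pair type. Atoms with three or more distinct entries outside $Z$ are unconstrained.

A $\T$-structure $N$ is \emph{$k$-generic} if, for all $\T$-structures $H\subseteq H'$ with $|H'\setminus Z|\le k$, every embedding of $H$ in $N$ over $Z$ extends to an embedding of $H'$. The next two lemmas are the arguments of Fagin~\cite{fagin} and of Gurevich and Shelah~\cite{gs}.

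\begin{lemma}\label{lem:generic}
For every template $\T$ and every $k$, there is a finite $k$-generic $\T$-structure.
\end{lemma}
\pf Add $m$ elements of each colour to the kernel. Independently for any two of them, choose uniformly a pair type joining their colours. Decide each atom with at least three distinct entries outside $Z$ by a fair coin.

It suffices to consider extensions by one element. Fix fewer than $k$ elements outside $Z$, the structure they induce with $Z$, and a one-element extension of it that is a $\T$-structure. At least $m-k$ other elements have the required colour. They realize the extension independently, each with probability at least some $\varepsilon>0$ that does not depend on $m$. So the probability that some requirement fails is $O(m^k(1-\varepsilon)^{m-k})$, which tends to $0$. \epf

\begin{lemma}\label{lem:godel}
Let $M\models\phi$, let $Z$ contain a witness, and suppose that $M$ has no kings over $Z$. Then every $(q+2)$-generic $\T(M,Z)$-structure $N$ satisfies $\phi$.
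\end{lemma}
\pf Keep the witness. Given $u,u'\in N$, choose $v,v'\in M$ such that $(v,v')$ and $(u,u')$ have the same type over $Z$. Choose values $\bar w$ in $M$ that satisfy $\psi$ for $v,v'$. The substructure of $M$ on $Z$, $v,v'$ and $\bar w$ embeds in $N$ over $Z$, with $v,v'$ going to $u,u'$. The image of $\bar w$ satisfies $\psi$ for $u,u'$. \epf

\section{Positive cases of Theorems~\ref{thm:main} and~\ref{thm:noeq}}\label{sec:positive}

Call $\phi$ \emph{tame} if $q=0$, or $z$ does not occur in $\psi$, or equality does not occur in $\psi$.

\begin{theorem}\label{thm:positive}
Let $B\le1$. Every tame $\phi\in PSC(B)$ is equivalent to an $\exists^B\forall^n$ sentence, with $n$ bounded by an elementary function of $|\phi|$.
\end{theorem}

\subsection{Removing kings}

Tameness is used only in the following lemma.

\begin{lemma}\label{lem:kings}
Let $\phi$ be tame and $M\models\phi$. There are a set $Z\subseteq M$, of size elementary in $|\phi|$, and an extension $M'\models\phi$ of $M$ such that $Z$ contains a witness in $M'$, there are no kings over $Z$ in $M'$, and every colour of $\T(M',Z)$ occurs in $M$.
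\end{lemma}
\pf Let $Z_0$ consist of the constants and a witness. If $q=0$, let $Z$ consist of $Z_0$ and all kings over $Z_0$. Their number is at most the number of types over $Z_0$. If $q>0$, let $Z=Z_0$.

Add a twin $u^*$ for each $u\in M\setminus Z$. Let an atom hold in the resulting structure $M'$ iff its image under the projection $u^*\mapsto u$ holds in $M$. Twins have the same type over $Z$, which gives the last two assertions. A \emph{section} consists of $Z$ and one element from each set $\{u,u^*\}$. Every section is isomorphic to $M$ over $Z$.

Suppose that $q>0$. If $\psi$ is equality-free, its truth is invariant under the projection, so the witness still works. If $z$ does not occur in $\psi$, the witness works because every element lies in a section.

Suppose that $q=0$. Any two elements other than a pair of twins lie in a section. For $u\notin Z$, choose $v\ne u$ in $M$ with the same type over $Z_0$. Redefine the atoms inside $Z_0\cup\{u,u^*\}$ that contain both $u$ and $u^*$, so that $(u,u^*)$ has the type of $(u,v)$ over $Z_0$. This affects no section, and now all pairs satisfy $\psi$. \epf

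\subsection{Labellings}

Let $\T$ be a template with kernel on $Z$. Its \emph{labels} are the elements of $Z$ and the colours. Let $\ell$ be their number. In a $\T$-structure, an element of $Z$ is labelled by itself and any other element by its colour.

A \emph{labelling} of an arbitrary structure $H$ is the assignment of labels induced by some embedding of $H$ in a $\T$-structure. The image need not contain $Z$, so $H$ may have many labellings. Labellings restrict to substructures. A label $\gamma$ is \emph{safe} if every structure with a labelling that uses $\gamma$ satisfies $\phi$.

\begin{lemma}\label{lem:safe}
Let $\T=\T(M',Z)$ be as in Lemma~\ref{lem:kings}. If $\phi\in PSC(1)$, some label is safe. If $\phi\in PSC(0)$, all labels are safe.
\end{lemma}
\pf For $k\ge q+2$, let $N_k$ be $k$-generic. It satisfies $\phi$ by Lemma~\ref{lem:godel}, so it has a core $\{c_k\}$. Some $\gamma$ is the label of $c_k$ for infinitely many $k$.

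Let $H$ be a substructure of a $\T$-structure $H'$, and let $h\in H$ have label $\gamma$. Take $k\ge|H'|$ such that $c_k$ has label $\gamma$. Then $H'$ embeds in $N_k$ with $h$ going to $c_k$, and so $H\models\phi$. If $\phi$ is hereditary, the $c_k$ can be chosen with any given label. \epf

Put $n_\T=2(\ell^2+1)^\ell$. For $c\in A$, call $(A,c)$ \emph{locally $(\T,\gamma)$} if, for each $X\subseteq A$ with $|X|\le n_\T$, the structure $A(X\cup\{c\})$ has a labelling that gives $c$ the label $\gamma$. This is expressed by a universal formula in $c$. It does not imply that $A$ has a labelling. It does imply the following.

\begin{lemma}\label{lem:stable}
If $(A,c)$ is locally $(\T,\gamma)$, there are a substructure $S$ of $A$ containing $c$ and a labelling $\lambda$ of $S$, with $\lambda(c)=\gamma$, such that for all $u,u'\in A$, $\lambda$ extends to a labelling of $A(S\cup\{u,u'\})$ that uses only labels in $\lambda(S)$.
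\end{lemma}
\pf Call a labelling of $S$ \emph{$m$-extendible} if it extends to a labelling of $A(S\cup X)$ whenever $|X|\le m$. Let $m_i=2(\ell^2+1)^i$. Start with $S=A(\{c\})$ and its labelling that gives $c$ the label $\gamma$. This is $m_\ell$-extendible.

Suppose that $\lambda$ is $m_i$-extendible, with $i\ge1$, and that the conclusion fails for $u,u'$. There are at most $\ell^2$ extensions of $\lambda$ to $S\cup\{u,u'\}$. One of them is $m_{i-1}$-extendible. Otherwise, choose for each a set of size at most $m_{i-1}$ to which it does not extend. These sets, together with $u,u'$, contain at most $\ell^2m_{i-1}+2\le m_i$ elements, and $\lambda$ does not extend to their union.

Replace $\lambda$ by this extension. It uses a new label, by the choice of $u,u'$. Hence the process stops after at most $\ell-1$ steps. \epf

\subsection{From local to global}

The next lemma is the main step. We take a generic structure on the labels in $\lambda(S)$, choose a new witness there, and attach its entries to $A$ as clones of elements of $S$.

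\begin{lemma}\label{lem:key}
Let $\phi\in PSC(1)$ and let $\gamma$ be a safe label of $\T$. If $(A,c)$ is locally $(\T,\gamma)$, then $A\models\phi$.
\end{lemma}
\pf Take $S$ and $\lambda$ from Lemma~\ref{lem:stable}. Let $D$ be the set of elements of $S$ whose label lies in $Z$, and identify each of them with its label. The set $D$ contains the constants and carries the same atoms in $A$ and in the kernel.

\smallskip
\textbf{Step 1: a second template.}
Let $U^+$ be a $(p+3)$-generic $\T$-structure, with $U^+\cap A=D$. Let $U$ be its substructure on the elements with labels in $\lambda(S)$, so that $U\cap Z=D$. The label $\gamma$ occurs in $U$, so $U\models\phi$. Let $K$ consist of $D$ and a witness in $U$.

The structure $U$ has no kings over $K$. Indeed, given $g\in U\setminus K$, extend $U^+(Z\cup K\cup\{g\})$ by an element with the same type as $g$ over $Z\cup K$, and join it to $g$ by a pair type of $\T$. By genericity this extension is realized in $U^+$, and the new element lies in $U$.

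Let $\T'=\T(U,K)$ and let $N$ be an $(|A|+q+2)$-generic $\T'$-structure. By Lemma~\ref{lem:godel}, $N\models\phi$. Let $\{h\}$ be a core of $N$. It suffices to find a copy of $A$ in $N$ that contains $h$. Choose $g\in U$ with the same type over $K$ as $h$, and let $Y=K\cup\{g\}$. Then $|Y\setminus D|\le p+1$.

\smallskip
\textbf{Step 2: attaching $Y$ to $A$.}
For each $b\in Y\setminus D$, choose $s_b\in S\setminus D$ with the same label as $b$. Choose also a pair type $\tau_b$ of $\T$ joining this colour to itself. Define a structure $A^*$ on $A\cup Y$ as follows.
\begin{itemize}
\item[(a)] Atoms inside $A$ are as in $A$, and atoms inside $Y$ are as in $U$.
\item[(b)] Atoms inside $(A\setminus\{s_b\})\cup\{b\}$ are as in $A$, with $b$ playing the role of $s_b$.
\item[(c)] The type of $(b,s_b)$ over $D$ is the restriction of $\tau_b$.
\item[(d)] All other atoms are false.
\end{itemize}
The clauses agree where they overlap, because the common label of $b$ and $s_b$ determines their type over $D$. By (a) and (b), every element of $Y$, and in particular $g$, lies in a copy of $A$ within $A^*$.

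\smallskip
\textbf{Step 3: $A^*$ is a $\T'$-structure.}
Let $u,u'\in A\setminus D$, possibly equal. It is enough to show that $A^*(Y\cup\{u,u'\})$ embeds in $U$ over $Y$.

By Lemma~\ref{lem:stable}, there is a $\T$-structure $J$ containing $A(S\cup\{u,u'\})$, in which $S$ is labelled by $\lambda$ and $u,u'$ have labels in $\lambda(S)$. These labels are colours, since the labels in $\lambda(S)\cap Z$ are taken by the elements of $D$. Define a structure $H$ on $Z\cup Y\cup\{u,u'\}$ as follows.
\begin{itemize}
\item Atoms inside $Z\cup Y$ are as in $U^+$, and atoms inside $Z\cup\{u,u'\}$ are as in $J$.
\item For $b\in Y\setminus D$ and $v\in\{u,u'\}$, the type of $(b,v)$ over $Z$ is that of $(s_b,v)$ in $J$ if $v\ne s_b$, and is $\tau_b$ if $v=s_b$.
\item Atoms inside $Y\cup\{u,u'\}$ are as in $A^*$. All other atoms are false.
\end{itemize}
The first two clauses agree with each other because $b$ and $s_b$ have the same colour. They agree with the third by (a), (b) and (c).

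So $H$ is a $\T$-structure that extends $U^+(Z\cup Y)$ and has at most $p+3$ elements outside $Z$. It embeds in $U^+$ over $Z\cup Y$. The images of $u,u'$ have labels in $\lambda(S)$, so they lie in $U$, as required.

\smallskip
By the genericity of $N$, the $\T'$-structure $A^*$ embeds in $N$ over $K$ with $g$ going to $h$. Hence $h$ lies in a copy of $A$, and $A\models\phi$. \epf

\noindent\textit{Proof of Theorem~\ref{thm:positive}}: The templates obtained from models of $\phi$ by Lemma~\ref{lem:kings} have kernels of bounded size. Up to isomorphism, their number and the numbers $\ell$ and $n_\T$ are bounded by an elementary function of $|\phi|$.

Let $B=1$. Take the disjunction, over these templates $\T$ and their safe labels $\gamma$, of the $\exists\forall^*$ sentences ``$(A,c)$ is locally $(\T,\gamma)$ for some $c$''. It implies $\phi$ by Lemma~\ref{lem:key}. Conversely, a model of $\phi$ is a $\T$-structure for its own template, and all labels occur in it. One of them is safe by Lemma~\ref{lem:safe}, so the disjunction holds.

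Let $B=0$. Take the disjunction, over the same templates, of the universal sentences ``every substructure induced by at most $\ell n_\T+1$ elements has a labelling''. Every model of $\phi$ satisfies it. Conversely, let $A$ satisfy the disjunct for $\T$, and let $c\in A$. Then $(A,c)$ is locally $(\T,\gamma)$ for some $\gamma$. Otherwise $c$, together with one offending set $X$ for each label, would induce a substructure with no labelling. As all labels are safe, $A\models\phi$.

Finally, a disjunction of $\exists^B\forall^*$ sentences can be written with prefix $\exists^B\forall^*$, by sharing the existential variables and keeping the universal ones apart. \epf

\section{Finite linear orders with prefix $\forall\forall\exists$}\label{sec:order}

Lemma~\ref{lem:kings} fails for the G\"odel class with equality, because one king can create another. This is the phenomenon behind Goldfarb's undecidability theorem~\cite{goldfarb}. We borrow his idea of checking a pointer by a counter that runs through the numerals already known to be unique. Our version must also be closed under initial segments, so all its witnesses lie at or below the pair that asks for them.

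\begin{proposition}\label{prop:order}
There is a $\forall\forall\exists$ sentence $\theta$ with equality, over unary and binary predicates that include $\Zero$, $<$ and $S$, and there is an infinite structure $\Std$ of order type $\omega$, such that:
\begin{enumerate}
\item Every non-empty finite initial segment of $\Std$ satisfies $\theta$.
\item In every finite model of $\theta$, $<$ is a linear order, $S$ is its successor relation, and $\Zero$ holds exactly of its least element.
\item A substructure of a finite model of $\theta$ satisfies $\theta$ iff it is an initial segment.
\end{enumerate}
\end{proposition}

\subsection{The structure and the sentence}

The structure $\Std$ lists rows $0,1,2,\ldots$ in order, where row $j$ is
\[
n_j,\ c_{j,0},\ c_{j,1},\ \ldots,\ c_{j,j}.
\]
The relation $S$ is successor, and $\Zero=\{n_0\}$. The predicate $\Num$ holds of the $n_j$, $\Last$ of the $c_{j,j}$, and $\Odd$ of the elements of odd rows. In any structure, we call the elements of $\Num$ \emph{numerals} and the other elements \emph{cells}.

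There are two \emph{pointers}. The relation $F$ consists of the pairs $(n_i,c_{j,i})$, and $G(x,y)$ holds iff $x$ is the last numeral strictly before $y$. Below, $\pi$ ranges over $\{F,G\}$. For each $\pi$ there are two more predicates:
\[
\pi^0(y)\iff\pi(n_0,y),\qquad
\pi^-(x,y)\iff\pi(n_{j+1},y),\text{ where $x$ is in row $j$.}
\]

The sentence $\theta$ asserts the following for all $x,y$ and $\pi$.
\begin{itemize}
\item[(U1)] Exactly one of $x<y$, $x=y$, $y<x$ holds, and all other binary predicates are contained in $<$. If $\Zero(x)$, then $x$ is a numeral and $x\le y$. No numeral is in $\Last$.
\item[(U2)] If $\pi(x,y)$, then $x$ is a numeral and $\Zero(x)\leftrightarrow\pi^0(y)$. If $\Zero(x)$ and $F^0(y)$, then $F(x,y)$.
\item[(U3)] If $S(x,y)$, then: $\neg\pi^-(x,y)$; $y$ is a numeral iff $\Last(x)$; $x$ and $y$ agree on $\Odd$ iff $\neg\Last(x)$; and if $x$ is a numeral, $G(x,y)$ and $F^0(y)$ hold.
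\item[(U4)] If $x$ is a numeral and $F^-(x,y)$, then $y$ is a cell and $\neg\pi(x,y)$.
\end{itemize}
It also demands elements $w$. For each $x$ it demands one, as follows.
\begin{itemize}
\item[(W1)] If $x$ is a numeral: $\Zero(w)$. If $x$ is a cell: $G(w,x)$, and also $F(w,x)$ if $\Last(x)$.
\end{itemize}
For each pair $x<y$ it demands a first element $w$, as follows.
\begin{itemize}
\item[(W2)] If $\neg S(x,y)$: $S(x,w)$ and $w<y$, and $\pi^-(w,y)$ whenever $\pi^-(x,y)$ and $\neg\Last(x)$.
\item[(W3)] If $S(x,y)$ and $x$ is a cell: $G(w,x)$ and $G(w,y)$.
\end{itemize}
For each pair $x<y$ it demands a second element $w$, as follows.
\begin{itemize}
\item[(W4)] If $x$ is a numeral and $F^-(x,y)$: $G(x,w)$ and $F(w,y)$.
\item[(W5)] If $x$ is a numeral, $\neg\Zero(x)$ and $\neg F^-(x,y)$: $G(w,x)$ and $\neg G(w,y)$, and $\pi^-(w,y)$ whenever $\pi(x,y)$.
\item[(W6)] If $x$ is a cell and one of $S,F^-,G^-$ holds of $(x,y)$: $F(w,x)$, and moreover
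\begin{itemize}
\item $F^-(w,y)$ if $S(x,y)$ and $y$ is a cell,
\item $\neg\pi^-(w,y)$ whenever $\pi^-(x,y)$ and $\neg\Last(x)$,
\item $\neg F(w,y)$ if $x$ and $y$ agree on $\Odd$.
\end{itemize}
\item[(W7)] If $x$ is a cell and none of $S,F^-,G^-$ holds of $(x,y)$: $\pi(w,x)$ and $\neg\pi(w,y)$ for some $\pi$.
\end{itemize}
Within each of the three groups, the hypotheses are quantifier-free and mutually exclusive. Assigning the groups to the ordered pairs $(x,x)$, $(x,y)$ and $(y,x)$ respectively, we can write $\theta=\forall x\forall y\exists w\,\theta_0(x,y,w)$ with $\theta_0$ quantifier-free.

\subsection{Proof of Proposition~\ref{prop:order}}

\textbf{Part 1.} The axioms (U1)--(U4) are immediate in $\Std$. For (W1), take $n_0$ or the numeral in the row of the cell $x$. For (W2), take the successor of $x$, and for (W3) the numeral in the row of $x$. When $x=n_j$, take $n_{j+1}$ for (W4) and $n_{j-1}$ for (W5).

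Let $x=c_{j,i}$. For (W6) take $n_i$. If $\pi^-(x,y)$, then $\pi^-(n_i,y)$ holds only when $i=j$. Under the hypothesis of (W6), $F(n_i,y)$ holds only for $y=c_{j+1,i}$, which differs from $x$ on $\Odd$. For (W7), take $n_j$ and $\pi=G$ if $y$ has the form $c_{j',i}$, and otherwise take $n_i$ and $\pi=F$.

Every witness is at most the larger of the elements that demand it. So initial segments satisfy $\theta$.

\medskip\noindent\textbf{Part 2.} Fix a finite model of $\theta$. By (W1), (U1) and (U2), it has a unique element in $\Zero$. Call it $n_0$ and give it \emph{level} $0$. A numeral $y$ has level $k+1$ if $G(u,y)$ for some $u$ of level $k$. A numeral $u$ is \emph{exclusive} if $\pi(u,z)$ and $\pi(u',z)$ imply $u'=u$, for all $\pi,z,u'$. Two facts follow directly from the axioms.
\begin{itemize}
\item[(i)] If $S(x,y)$, $x$ is a cell and $u$ is exclusive, then $G(u,x)\leftrightarrow G(u,y)$. This is by (W3).
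\item[(ii)] If $S(x,y)$ for cells $x,y$, and $F(u,x)$ for an exclusive $u$ of level $i$, then $F(u',y)$ for some $u'$ of level $i+1$. Indeed, (W6) gives $F^-(u,y)$, and (W4) applies to $u<y$.
\end{itemize}

\textbf{Claim 1.} \emph{There is at most one numeral $n_k$ of each level $k$, and it is exclusive.}

For $k=0$, exclusiveness follows from (U2). Assume the claim up to $k$, and assume that level $k+1$ is non-empty, so that $n_0,\ldots,n_k$ exist. No numeral of level $k+1$ is in $\Zero$, as $n_k$ is below it.

Suppose that $x<y$ both have level $k+1$. By (U4), axiom (W5) applies and gives $w$ with $G(w,x)$ and $\neg G(w,y)$. Since $n_k$ is exclusive, $w=n_k$, a contradiction. So $n_{k+1}$ is unique.

Now let $\pi(n_{k+1},z)$ and $\pi(u,z)$. As $n_0$ is exclusive, $u\ne n_0$. By (U4), axiom (W5) applies to both $n_{k+1}<z$ and $u<z$. The first application gives $\pi^-(n_k,z)$. The second gives a numeral $d$ with $G(d,u)$ and $\pi^-(d,z)$. By (U2), (U3) and (W2), there is a cell $c_0$ with
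\[
G(d,c_0),\qquad F(n_0,c_0),\qquad \pi^-(c_0,z).
\]
Suppose that we have a cell $c_i$, where $i\le k$, with $F(n_i,c_i)$, $\pi^-(c_i,z)$ and $\neg\Last(c_i)$. The element given by (W6) for $c_i<z$ must be $n_i$. So $\neg\pi^-(n_i,z)$, and hence $i<k$. By (U3) and (W2), there is a cell $c_{i+1}$ with $S(c_i,c_{i+1})$ and $\pi^-(c_{i+1},z)$. By (ii), $F(n_{i+1},c_{i+1})$.

We therefore reach $c_i\in\Last$ for some $i\le k$. Then (W1) gives $G(n_i,c_i)$, and (i) gives $G(n_i,c_0)$. So $d=n_i$ and $u=n_{i+1}$. If $i=k$ we are done. If $i<k$, then $u$ is exclusive, and again $u=n_{k+1}$. This proves Claim 1.

\smallskip
Call a numeral \emph{standard} if it has a level. Call a cell $x$ \emph{standard} if $F(n_i,x)$ and $G(n_j,x)$ for some $i,j$.

\smallskip
\textbf{Claim 2.} \emph{A standard element $x$ has at most one $S$-successor, and any $S$-successor of $x$ is standard.}

Let $S(x,y)$. If $x$ is a numeral, then $y$ is a cell with $F(n_0,y)$ and $G(x,y)$. Suppose that $x$ is a cell with $F(n_i,x)$ and $G(n_j,x)$. Then $G(n_j,y)$ by (i). If $\Last(x)$, then $y$ is a numeral, so $y=n_{j+1}$. Otherwise $y$ is a cell, and $F(n_{i+1},y)$ by (ii). So $y$ is standard.

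If $y<y'$ were both $S$-successors of $x$, they would be cells that agree on $\Odd$ and share an exclusive numeral for each pointer. But (W6) or (W7) gives $\pi$ and $w$ with $\pi(w,y)$ and $\neg\pi(w,y')$, a contradiction. This proves Claim 2.

\smallskip
Put $a_1=n_0$. Suppose that $a_1,\ldots,a_m$ are distinct and standard, and that each $a_i$ is below every element other than $a_1,\ldots,a_i$. For any remaining element $y$, either $S(a_m,y)$, or (W2) gives an $S$-successor of $a_m$ below $y$. By Claim 2, we obtain the same standard successor $a_{m+1}$ for all $y$. It is a new element, since $a_m<a_{m+1}$, and it is below all other remaining elements. By finiteness this process exhausts the model, which proves Part 2.

\medskip\noindent\textbf{Part 3.} Now that $<$ is transitive, (U1) shows that every element demanded in (W1)--(W7) is at most the larger of the elements that demand it. So initial segments are models. Conversely, by Part 2, a substructure satisfying $\theta$ is an $S$-path starting at the element of $\Zero$. \epf

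\section{Prefixes for which the theorems fail}\label{sec:negative}

Several examples use a unary predicate to divide the universe into \emph{markers} and \emph{ordinary} elements. We begin with three tools.

Given a structure $C$, form $C^0$ by adding a marker $m_a$ for each $a\in C$ and a new binary relation $R=\{(m_a,a):a\in C\}$. Form $C^1$ from $C^0$ by adding one more marker, with no $R$-edge. Markers occur in no relation of $C$.

\begin{lemma}\label{lem:markers}
A $\Sigma^0_2$ sentence with fewer than $|C|$ variables that holds in $C^0$ also holds in $C^1$.
\end{lemma}
\pf Keep the existential witnesses. Given values in $C^1$ for the universal variables, choose $a$ such that neither $a$ nor $m_a$ is the value of any variable. Replacing the extra marker by $m_a$ gives a tuple of the same type in $C^0$. \epf

The second tool is a form of the device used in~\cite{source} to pass from $B=0$ to larger cores.

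\begin{lemma}\label{lem:tag}
Let $\phi$ be a hereditary sentence without constants that is not equivalent to a universal sentence. Let $W$ be a new unary predicate. Then $\phi\wedge\exists v\,W(v)$ is in $PSC(1)$ and is not equivalent to an $\exists\forall^*$ sentence.
\end{lemma}
\pf Any element of $W$ forms a core. Suppose that the sentence is equivalent to $\exists x\forall^n\bar y\,\alpha$. There is a non-model $A$ of $\phi$ whose substructures of size at most $n+1$ all satisfy $\phi$. Put $W=\{a\}$ for some $a\in A$. For each $n$-tuple $\bar b$, the substructure on $a,\bar b$ satisfies $\exists x\forall\bar y\,\alpha$. The value of $x$ must be $a$, since the substructure on that value alone also satisfies the sentence. Hence $A\models\forall\bar y\,\alpha(a,\bar y)$, a contradiction. \epf

A relation $<$ is a \emph{weak order} if its universe is partitioned into non-empty \emph{rungs} $C_1,\ldots,C_n$ such that $x<y$ iff the rung of $x$ precedes that of $y$. Write $x\sim y$ for $\neg(x<y)\wedge\neg(y<x)$.

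\begin{lemma}\label{lem:weak}
Let $<$ be an asymmetric relation on a finite set. Suppose that for every $x$ below some element there is $y$ with $x<y$ and $\forall z\,(x<z\leftrightarrow\neg(z<y))$. Then $<$ is a weak order, and each such $y$ lies in the rung following that of $x$.
\end{lemma}
\pf For such $x,y$, the elements above $y$ form a proper subset of those above $x$. Hence the set $C$ of elements with nothing above them is non-empty. If $x\notin C$ and $z\in C$, then $\neg(z<y)$, so $x<z$. Thus $C$ is a last rung.

The hypothesis persists after deleting $C$: if $y\in C$, then the elements above $x$ are exactly those of $C$. Induction gives the weak order, and the last assertion follows. \epf

\subsection{Counterexamples without equality}

The following variant of Tait's example tolerates duplicate elements. A \emph{ladder} is a weak order with rungs $C_1,\ldots,C_n$, together with a set $P\subseteq C_1$, a set $Q\in\{\emptyset,C_n\}$, and a relation $E$ that is a union of some of the sets $C_i\times C_{i+1}$. An element $y$ is a \emph{gap} if
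\[
\forall z\,\big(\neg E(y,z)\wedge\neg(Q(y)\wedge P(z))\big).
\]
The gaps form a union of rungs. A ladder is \emph{complete} if it has no gap, that is, if $P$ and $Q$ are non-empty and $E$ links all consecutive rungs. Substructures of ladders are ladders. A complete substructure of a ladder meets every rung, and the ladder is then complete too.

\begin{lemma}\label{lem:eaaa}
Some hereditary equality-free $\exists\forall\forall\forall$ sentence is not equivalent to a universal sentence.
\end{lemma}
\pf Ladders are defined by the universal closures of the two-variable conditions
\begin{equation}\label{eq:two}
\begin{gathered}
\neg(x<z\wedge z<x),\qquad E(x,z)\to x<z,\\
P(x)\to\neg(z<x),\qquad Q(x)\to(z<x\leftrightarrow\neg Q(z))
\end{gathered}
\end{equation}
and of the three-variable conditions $x<z\to(x<y\vee y<z)$ and
\[
E(x,y)\to\neg(x<z\wedge z<y)\wedge(z\sim x\to E(z,y))\wedge(z\sim y\to E(x,z)).
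\]
So ``the structure is a ladder with a gap'' has the required prefix. It is hereditary. A complete ladder with $n$ singleton rungs is a non-model whose proper substructures are all models, and $n$ is arbitrary. \epf

\begin{lemma}\label{lem:aea}
Some hereditary equality-free $\forall\exists\forall$ sentence is not equivalent to a $\Sigma^0_2$ sentence.
\end{lemma}
\pf Consider the following property. The ordinary part is empty or a ladder, and if it is a complete ladder, every marker is $R$-related to all elements of some rung. This is hereditary, because a complete substructure of a ladder meets every rung. If $C$ is a complete ladder with singleton rungs, the property holds in $C^0$ and fails in $C^1$. By Lemma~\ref{lem:markers}, it is not $\Sigma^0_2$.

We express it as $\forall x\exists y\forall z$, with $z$ ranging over ordinary elements. If $x$ is ordinary, require that $y$ is ordinary and that (\ref{eq:two}) holds. In addition, require $\neg(x<z)$ when $\neg(x<y)$, and when $x<y$ require
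\[
\begin{gathered}
x<z\leftrightarrow\neg(z<y),\qquad E(x,z)\leftrightarrow(E(x,y)\wedge z\sim y),\\
z\sim x\to(E(z,y)\leftrightarrow E(x,y)).
\end{gathered}
\]
By Lemma~\ref{lem:weak}, $<$ is then a weak order on the ordinary part. The last two conditions say that $E$ links the rung of $x$ to the next rung completely or not at all, and to nothing else. So these clauses hold exactly when the ordinary part is empty or a ladder.

If $x$ is a marker, there are three cases.
\begin{itemize}
\item If $y$ is a marker, require that there is no ordinary $z$.
\item If $y$ is ordinary and $R(x,y)$, require $z\sim y\to R(x,z)$.
\item If $y$ is ordinary and $\neg R(x,y)$, require that $y$ is a gap.
\end{itemize}
In an incomplete ladder, a rung of gaps always supplies a suitable $y$. In a complete ladder, only the second case can be met. \epf

\subsection{The G\"odel class with equality}

\begin{lemma}\label{lem:eaae}
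The prefix $\exists\forall\forall\exists$ is neither $0$-good nor $1$-good.
\end{lemma}
\pf Extend the vocabulary of $\theta$ by markers, a unary predicate $Q$, and binary predicates $H_0,H_1,H_2$. For an ordinary $x$ and a marker $m$, say that $m$ \emph{covers} $x$ if $H_i(x,m)$ for some $i$, and that $m$ is \emph{attached at} $x$ if $H_1(x,m)$. A structure is \emph{idle} if no marker is attached at an ordinary element of $\Zero$.

Let $e$ be a marker, and let $X$ be the set of ordinary elements that it covers. We call $e$ a \emph{certificate} if the following hold.
\begin{itemize}
\item[(C1)] $X$ is empty or satisfies $\theta$. Write it as $a_1<\cdots<a_n$.
\item[(C2)] Each marker $m$ has a \emph{rank} $r\in\{1,\ldots,n,\infty\}$: for all $i\le n$, we have $H_0(a_i,m)$ iff $i<r$, $H_1(a_i,m)$ iff $i=r$, and $H_2(a_i,m)$ iff $i=r+1$.
\item[(C3)] $X$ contains every ordinary element of $\Zero$ and no element of $Q$.
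\item[(C4)] If a marker $m$ covers an ordinary element outside $X$, then some $w\in X$ satisfies $H_1(w,e)$ and $H_0(w,m)$.
\item[(C5)] No marker is attached at an $x\in X$ with $H_2(x,e)$.
\end{itemize}
Let $\phi$ say that the structure is idle or has a certificate.

\smallskip
\textbf{The prefix.} We write $\phi$ as $\exists e\forall x\forall y\exists w$. If $e$ is ordinary, the matrix asserts idleness, which needs only $x$ and $y$. If $e$ is a marker, it asserts (C1)--(C5). This loses no idle structure, because in the absence of ordinary elements every marker is a certificate.

Membership in $X$ is quantifier-free given $e$. Conditions (C3) and (C5) need no $w$. Pairs $x,y\in X$ use $w$ for (C1). Pairs with $x\notin X$ ordinary and $y$ a marker use it for (C4). Pairs with $x\in X$ and $y$ a marker express (C2), as follows. At most one $H_i(x,y)$ holds. If $\Zero(x)$, then $H_0(x,y)$ or $H_1(x,y)$ holds. Otherwise $w\in X$, $S(w,x)$, and
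\[
H_0(w,y)\leftrightarrow(H_0(x,y)\vee H_1(x,y)),\qquad H_1(w,y)\leftrightarrow H_2(x,y).
\]

\textbf{Heredity.} Let $N\subseteq M\models\phi$, and suppose that $N$ is not idle. Then $M$ is not idle, so it has a certificate $e$, with $X=\{a_1,\ldots,a_n\}$. By (C3), $N$ contains $a_1$ and a marker attached at $a_1$. Let $s\le n$ be greatest such that, for each $i\le s$, $N$ contains $a_i$ and a marker attached at $a_i$. Let $e'\in N$ be a marker attached at $a_s$.

The rank of $e$ is at least $s$. For if it were $r<s$, then $H_2(a_{r+1},e)$ would hold and a marker would be attached at $a_{r+1}$, against (C5). Hence, by (C4),
\begin{equation}\label{eq:rank}
\text{a marker that covers an ordinary element outside $X$ has rank $>s$.}
\end{equation}
In particular, $e'$ covers nothing outside $X$. The set $X'$ that it covers in $N$ consists of $a_1,\ldots,a_s$, together with $a_{s+1}$ if this exists and lies in $N$. So $X'$ is an initial segment of $X$.

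By Proposition~\ref{prop:order}, (C1) holds for $e'$ in $N$. Conditions (C2) and (C3) are inherited, and (C5) holds by the maximality of $s$. For (C4), let $m\in N$ cover an ordinary $y\in N\setminus X'$. If $y\notin X$, then $m$ has rank $>s$ by (\ref{eq:rank}). If $y=a_j$, then $j\ge s+2$, and again $m$ has rank $>s$. In both cases $w=a_s$ works. So $e'$ is a certificate in $N$.

\smallskip
\textbf{Non-universality.} Let $A_n$ consist of the first $n$ elements $a_1,\ldots,a_n$ of $\Std$, with $Q=\{a_n\}$, and markers $m_1,\ldots,m_n$ of ranks $1,\ldots,n$. It is not idle. The marker $m_n$ violates (C3), and all others violate (C5). So $A_n\not\models\phi$.

Deleting $a_1$ leaves an idle structure. Deleting $a_i$, for $i\ge2$, makes $m_{i-1}$ a certificate with $X=\{a_1,\ldots,a_{i-1}\}$. Here (C4) holds because a marker covering $a_j$, for $j>i$, has rank at least $i$. By heredity, every substructure of $A_n$ with fewer than $n$ elements satisfies $\phi$. So $\phi$ is not equivalent to a universal sentence.

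\smallskip
Finally, the pair $x=y=e$ makes no use of $w$. We can therefore write $\phi\wedge\exists v\,W(v)$ with the same prefix, and Lemma~\ref{lem:tag} settles the case $B=1$. \epf

\subsection{Cores of size at least two}

By Proposition~\ref{prop:order}, no proper substructure of a model of $\theta$ that contains its last element satisfies $\theta$. On the other hand, a non-model of $\theta$ has a pair of elements with no witness for $\theta_0$, and $\theta$ fails in every substructure containing this pair. These two facts supply the cores in the next two lemmas.

\begin{lemma}\label{lem:eba}
For $B\ge2$, the prefix $\exists^{B+1}\forall$ is not $B$-good.
\end{lemma}
\pf Let $V$ be a new predicate of arity $B+1$, and let
\[
\phi=\exists x_0\ldots\exists x_B\,\forall w\,\big(V(x_0,\ldots,x_B)\vee\neg\theta_0(x_0,x_1,w)\big).
\]
It says that $V$ is non-empty or $\theta$ fails. In a model of $\phi$, a core is given by a pair with no witness if $\theta$ fails, and by the last element otherwise. So $\phi\in PSC(2)\subseteq PSC(B)$.

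Suppose that $\neg\phi$ is equivalent to $\forall^B\bar x\,\exists^r\bar y\,\alpha$. Take an initial segment of $\Std$ of size $n>(B+r)^{B+1}$, with $V$ empty, and choose a value of $\bar y$ for each value of $\bar x$. At most $n^B(B+r)^{B+1}<n^{B+1}$ atoms of $V$ are inside one of the chosen tuples $\bar x\bar y$. Make some other atom of $V$ true. The result satisfies both $\forall\bar x\exists\bar y\,\alpha$ and $\phi$, a contradiction. \epf

\begin{lemma}\label{lem:eae}
Some $\exists\forall\exists$ sentence in $PSC(2)$ is not equivalent to a $\Sigma^0_2$ sentence.
\end{lemma}
\pf Let $\chi$ be the following property. The ordinary part, in the vocabulary of $\theta$, is isomorphic to a non-empty initial segment of $\Std$, and some marker is $R$-related to no ordinary element. If $C$ is an initial segment of $\Std$, then $\chi$ fails in $C^0$ and holds in $C^1$. By Lemma~\ref{lem:markers}, $\neg\chi$ is not $\Sigma^0_2$.

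Let $M\models\neg\chi$. If $M$ has no ordinary elements, the empty set is a core. If its ordinary part violates $\theta$, a pair with no witness is a core. Otherwise the last ordinary element forms a core. Indeed, a substructure that contains it and satisfies $\chi$ would contain all ordinary elements, and then $M$ would satisfy $\chi$.

It remains to express $\chi$ as $\forall x\exists y\forall z$. Let $z$ range over ordinary elements, take types in the vocabulary of $\theta$, and write $a^+$ for the successor of $a$. We require the following.
\begin{itemize}
\item If $x$ is a marker, then $y$ is ordinary and $\Zero(y)$.
\item If $x$ is ordinary, then the type of $(x,z)$ occurs in $\Std$.
\item If $x$ is ordinary and $y$ is a marker, then $\neg(x<z)$ and $\neg R(y,z)$.
\item If $x$ and $y$ are ordinary, then $(x,y,z)$ has the type of some triple $(a,a^+,b)$ in $\Std$.
\end{itemize}
Structures with property $\chi$ satisfy this sentence. Conversely, take a model of it. By Lemma~\ref{lem:weak} and the second clause, $<$ linearly orders the ordinary part, and $y=x^+$ in the fourth clause. The last ordinary element provides a marker with no $R$-edge to an ordinary element. The first clause then shows that the first ordinary element has the type of $n_0$.

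Suppose that the elements up to $x$ form an initial segment of $\Std$, and let $y=x^+$. We check that all atoms between $y$ and the elements up to $y$ are forced, and so are as in $\Std$. All binary relations are contained in $<$, and the first argument of a pointer is a numeral.

The triples $(x,y,z)$ determine $S(\cdot,y)$, $G(\cdot,y)$, $F(n_0,y)$, $\Zero(y)$, $\Num(y)$ and $\Odd(y)$. For numerals $z$, they also give $F^-(z,y)\leftrightarrow(F(z,x)\wedge\neg\Last(x))$. For $z<y$, the triple $(z,z^+,y)$ gives
\[
\pi^-(z,y)\leftrightarrow
\begin{cases}
\pi(z^+,y)&\text{if }\Last(z),\\
\pi^-(z^+,y)&\text{otherwise.}
\end{cases}
\]
Hence $F^-(n_j,y)$ determines $F(n_{j+1},y)$, and then the pointers of $y$ determine all of $\pi^-(\cdot,y)$. Finally, the type of $(n_0,y)$ determines $\pi^0(y)$, and $\Last(y)$ holds iff $F(z,y)$ for the numeral $z$ with $G(z,y)$. \epf

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:noeq}}\label{sec:proof}

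Dummy quantifiers show that a subsequence of a $B$-good prefix is $B$-good, with or without equality. The pattern $\exists^B\forall^*$ needs no proof. The other positive assertions are Lemma~\ref{lem:pi2} and Theorem~\ref{thm:positive}.

For the converses, a prefix containing $\forall\exists\forall$ as a subsequence is not $B$-good for any $B$, even without equality, by Lemma~\ref{lem:aea}. Any other prefix that does not fit $\forall^*\exists^*$ has the form $\rho=\exists^a\forall^b\exists^c$ with $a,b\ge1$. If $\rho$ does not fit $\exists^B\forall^*$ either, then
\begin{equation}\label{eq:ac}
a>B\quad\text{or}\quad c\ge1.
\end{equation}
Three cases remain.
\begin{enumerate}
\item Let $B\ge2$. By (\ref{eq:ac}), $\rho$ contains $\exists^{B+1}\forall$ or $\exists\forall\exists$. It is not $B$-good, by Lemma~\ref{lem:eba} or Lemma~\ref{lem:eae}.

\item Let $B\le1$ and $b\ge3$. Then $\rho$ is not $B$-good, even without equality. For $B=0$ this is Lemma~\ref{lem:eaaa}. For $B=1$, apply Lemma~\ref{lem:tag} to the sentence of Lemma~\ref{lem:eaaa}. The result can be written with prefix $\exists\exists\forall^3$ and with prefix $\exists\forall^3\exists$, and by (\ref{eq:ac}), $\rho$ contains one of these. This completes Theorem~\ref{thm:noeq}.

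\item Let $B\le1$ and $b\le2$. If $\rho$ fits neither $\exists^*\forall\exists^*$ nor $\exists^*\forall\forall$, it contains $\exists\forall\forall\exists$. It is not $B$-good, by Lemma~\ref{lem:eaae}. This completes Theorem~\ref{thm:main}. \epf
\end{enumerate}

\noindent\textit{Proof of Corollary~\ref{cor:sigma2}}: The pattern $\exists^*\forall^*$ is trivial, and $\forall^*\exists^*$ is covered by Lemma~\ref{lem:pi2}. Any other prefix contains $\forall\exists\forall$ or $\exists\forall\exists$, so Lemma~\ref{lem:aea} or Lemma~\ref{lem:eae} applies. \epf

\noindent\textit{Proof of Corollary~\ref{cor:bound}}: By Lemma~\ref{lem:pi2} and Theorem~\ref{thm:positive}, $\phi$ is equivalent to a universal sentence with at most $n=f(|\phi|)$ variables, for an elementary $f$. Such a sentence holds iff it holds in all substructures induced by at most $n$ elements. This gives the first assertion. If $\phi$ is preserved under substructures over arbitrary structures, it is equivalent over them to some universal sentence. Two universal sentences in a relational vocabulary that agree on finite structures agree on all structures. \epf

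\section{Conclusion and Future Work}\label{sec:conclusion}

For relational vocabularies, the prefix problem for the {\lt} theorem in the finite is now settled, with and without equality. With equality, it is settled for cores of every size.

We have not classified the equality-free prefixes for $B\ge2$, since Lemmas~\ref{lem:eba} and~\ref{lem:eae} use equality through $\theta$. Nor have we treated function symbols, or a fixed vocabulary such as that of graphs, where further prefixes may be good. Finally, we have made no attempt to optimize the elementary bound in Corollary~\ref{cor:bound}. The lower bound in~\cite{source} is exponential in the number of predicates, and the true growth rate is open.

\end{document}
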